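\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A pointwise energy estimate for the quintic wave equation]
{Almost sure global well-posedness of the quintic wave equation
on $\R^3$ by a pointwise energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Pocovnicu proved that the defocusing quintic wave equation on $\R^3$
is almost surely globally well-posed for Wiener-randomized data in
$H^s\times H^{s-1}$, $s>\frac12$. We give a short proof. In the potential
energy, we average the random linear wave over a time window of length
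$y^{-2}$, where $y$ is the amplitude variable. The energy bound then follows
from three pointwise calculus inequalities. It uses no spatial regularity of
the linear wave, no Littlewood--Paley theory, no fractional product or chain
rule, and no approximating solutions. The random coefficients need only have
bounded variance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
We consider real-valued solutions of
\begin{equation}\label{NLW}
\partial_t^2u-\Delta u+u^5=0,\qquad (t,x)\in\R\times\R^3 .
\end{equation}
Write $\cH^s=H^s(\R^3)\times H^{s-1}(\R^3)$ and
\[
S(t)(f_0,f_1)=\cos(t|\nabla|)f_0+\frac{\sin(t|\nabla|)}{|\nabla|}f_1 .
\]
Solutions are always understood in the sense of Duhamel's formula.

Fix a smooth function $\psi$ supported in $[-1,1]^3$, with
$\psi(-\xi)=\overline{\psi(\xi)}$ and $\sum_{n\in\Z^3}\psi(\xi-n)=1$.
Fix a partition $\Z^3=\cI\cup(-\cI)\cup\{0\}$. For $j=0,1$, let
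$(g_{n,j})_{n\in\Z^3}$ be complex random variables such that
\begin{equation}\label{g}
g_{-n,j}=\overline{g_{n,j}},\qquad
(g_{n,j})_{n\in\cI}\text{ are independent},\qquad
\E g_{n,j}=0,\qquad \sup_n\E|g_{n,j}|^2<\infty .
\end{equation}
The \emph{Wiener randomization} of a real pair $(u_0,u_1)\in\cH^s$ is the
real pair
\begin{equation}\label{rand}
u_j^\omega=\sum_{n\in\Z^3}g_{n,j}(\omega)\,\psi(D-n)u_j,\qquad j=0,1 .
\end{equation}
The series converges in $L^2(\Omega;\cH^s)$, by orthogonality on each of
$\cI$ and $-\cI$.

\begin{theorem}\label{main}
Let $\frac12<s<1$ and $(u_0,u_1)\in\cH^s$, and put
$z^\omega(t)=S(t)(u_0^\omega,u_1^\omega)$. Almost surely, \eqref{NLW} has a
global solution $u$ with data $(u_0^\omega,u_1^\omega)$ such that
\[
(u,\partial_tu)\in(z^\omega,\partial_tz^\omega)+C(\R;\cH^1)\subset C(\R;\cH^s),
\qquad u\in L^5_{\rm loc}(\R;L^{10}).
\]
It is the only solution in $L^5_{\rm loc}(\R;L^{10})$ with these data.
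\end{theorem}

This contains the main theorem of Oh and Pocovnicu \cite[Theorem 1.5]{OP}.
They assume that the $g_{n,j}$ are uniformly sub-Gaussian, which implies the
variance bound in \eqref{g}. Their uniqueness statement concerns balls in
$C_t\dot H^1_x\cap L^5_tL^{10}_x$ centered at $z^\omega$
\cite[Remark 1.6(i)]{OP}, so it follows from ours.

\subsection{Earlier proofs}
Writing $u=z+v$ with $z=z^\omega$, one has to solve
\begin{equation}\label{v}
\partial_t^2v-\Delta v+(v+z)^5=0 .
\end{equation}
The general strategy is to bound the energy of $v$ by Gronwall's inequality,
as Burq and Tzvetkov did for the cubic equation \cite{BT}, and then to perturb
off the deterministic energy-critical theory, as Pocovnicu did in dimensions
$4$ and $5$ \cite{Poc}. See also \cite{DLM,Bri} for the reduction to an energy
bound.

The difficulty in dimension $3$ is the energy bound itself. The derivative of
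the energy contains $5\int zv^4\partial_tv\,dx$, and the energy controls
$v^3$, but not $v^4$, in $L^2$. Oh and Pocovnicu integrate by parts in time.
This produces $\int v^5\,\partial_tz\,dx$, where $\partial_tz$ is only a
distribution. They estimate this term by a Littlewood--Paley decomposition of
all six factors and interpolation. They do so for frequency-truncated data,
and a second perturbation argument transfers the bound to the true solution.

Later work streamlined parts of this. For subquintic powers, L\"uhrmann and
Mendelson \cite{LM} avoid the truncation by putting $z$ and a mass term into
the energy. They also obtain $L^\infty_t$ bounds on $z$ by Sobolev embedding
in time, in place of the chaining argument of \cite{OP}. Other versions of the
energy estimate are due to Sun and Xia \cite{SX}, Latocca \cite{Lat},
Bringmann \cite{Bri}, and Brun, Li and Liu \cite{BLL}. These arguments all
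keep the central step of \cite{OP}: they pair $\partial_tz$ with the
nonlinearity and move a fractional spatial derivative onto the latter. This
requires Littlewood--Paley or Besov product estimates, or the fractional chain
rule, followed by interpolation. To our knowledge, $s>\frac12$ is still the
best known range in Theorem~\ref{main}, and we do not improve it.

\subsection{What is new}
We remove that central step. The result is a deterministic theorem in which
$z$ need not solve any equation or have any regularity in $x$. For a Borel
function $z:\R\times\R^3\to\R$, let $[z]_T$ be the least $K\in[0,\infty]$
such that
\begin{equation}\label{K}
\|z(t)\|_{L^2}\le K,\qquad |z(t,x)|\le K,\qquad
|z(t,x)-z(t',x)|\le K|t-t'|^{1/2}
\end{equation}
for all $t,t'\in[-T,T]$ and $x\in\R^3$.

\begin{theorem}\label{det}
Suppose that $[z]_T<\infty$ for every $T$. For all data $(v_0,v_1)\in\cH^1$,
equation \eqref{v} has a unique global solution
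$v\in L^5_{\rm loc}(\R;L^{10})$, and $(v,\partial_tv)\in C(\R;\cH^1)$.
\end{theorem}

Here is the idea. In the term $zv^4\partial_tv$, replace $z$ by its average
over a time window of length $h$. The replacement costs
$h^{1/2}v^4|\partial_tv|$, and integrating the averaged term by parts costs
$h^{-1/2}|v|^5$. The energy density controls $|v|^3|\partial_tv|$ and $v^6$.
Both costs are therefore acceptable if
\[
h=v^{-2},
\]
which is, up to a constant, the period of the oscillator $\ddot y+y^5=0$ at
amplitude $|v|$. We make this choice separately at each point. We make it
inside an antiderivative in the amplitude variable, so that no derivative ever
falls on $h$. This is Lemma~\ref{energy}, the new ingredient.

The device is a nonlinear analogue of the approximate energies of Colombini,
De Giorgi and Spagnolo \cite{CDS}, who mollify a rough time-dependent
coefficient of a linear equation at a scale set by the frequency. H\"older
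regularity in time plays a similar role for Duffing oscillators
\cite{Yuan,Duf}.

The other two lemmas are short forms of standard arguments. The table shows
what each lemma replaces.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.53\textwidth}|p{0.38\textwidth}}
In \cite{OP} & Here\\ \hline
Littlewood--Paley energy estimate for truncated data, and removal of the
truncation (Propositions 4.1 and 5.2)
& Lemma~\ref{energy}: three pointwise inequalities\\
Local theory and long-time perturbation theory (Lemma 5.1, quoted from
\cite{Poc})
& Lemma~\ref{exist}: one contraction\\
Probabilistic Strichartz estimates, chaining, and exceptional sets
(Sections 3 and 6)
& Lemma~\ref{random}: one second-moment bound and Sobolev embedding
\end{tabular}
\end{center}

Since probability enters only through a second moment, sub-Gaussian tails are
not needed. Ruffenach and Tzvetkov \cite{RT} recently conjectured that finite
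variance suffices in the related setting of the periodic cubic equation.

\section{Quoted results}

For an interval $I=[a,b]$, put
\[
X(I)=L^5(I;L^{10}(\R^3)),\qquad
D_aF(t)=\int_a^t\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}F(\tau)\,d\tau .
\]
Apart from textbook inequalities (Sobolev, Hausdorff--Young, Khinchin), we use
two facts.

\medskip\noindent
\textbf{(L) The linear equation} \cite{Sogge}.
If $(v_0,v_1)\in\cH^1$ and $F\in L^1(I;L^2)$, then
$v=S(t-a)(v_0,v_1)-D_aF$ belongs to $C(I;H^1)\cap C^1(I;L^2)$ and satisfies
\begin{equation}\label{lin}
\tfrac12\|\nabla_{t,x}v(t)\|_{L^2}^2-\tfrac12\|\nabla_{t,x}v(a)\|_{L^2}^2
=-\int_a^t\!\!\int F\,\partial_tv\,dx\,d\tau .
\end{equation}
The Strichartz estimate $\|D_aF\|_{X(I)}\le C_0\|F\|_{L^1(I;L^2)}$ holds with
an absolute constant $C_0$.

\medskip\noindent
\textbf{(N) The unperturbed equation}
(Bahouri--G\'erard \cite{BG}; see also \cite[Theorem 1.1]{Tao}).
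For every $M$ there is $\Lambda(M)<\infty$ with the following property. For
data of norm at most $M$ in $\dot H^1\times L^2$, equation \eqref{NLW} has a
global solution $w$ with $\|w\|_{X(\R)}\le\Lambda(M)$.

\medskip
In \cite{Tao} the bound is stated in $L^4_tL^{12}_x$. The form above follows
from $\|w\|_{L^{10}}^5\le\|w\|_{L^{12}}^4\|w\|_{L^6}$ and conservation of
energy. Fact (N) concerns only $z=0$ and finite-energy data, and it is also an
input to the proof in \cite{OP}. We use no result from the literature on
random or perturbed wave equations.

Let $z\in X(I)$. A \emph{solution of \eqref{v} on $I$} with data
$(v_0,v_1)\in\cH^1$ at time $a$ is a function $v\in X(I)$ such that
\[
v=S(t-a)(v_0,v_1)-D_a\big[(v+z)^5\big].
\]
Since $(v+z)^5\in L^1(I;L^2)$, fact (L) applies to every solution. Solutions
on adjacent intervals whose data match at the common endpoint join to form a
solution. Note that \eqref{K} gives $\|z(t)\|_{L^{10}}\le K$, and hence
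$z\in X([-T,T])$.

\section{The energy bound}

\begin{lemma}\label{energy}
For all $T,K,R>0$ there is $M<\infty$ with the following property. Suppose
that $[z]_T\le K$ and $T'\le T$. If $v$ solves \eqref{v} on $[0,T']$ with
$\|(v_0,v_1)\|_{\cH^1}\le R$, then
$\|(v(t),\partial_tv(t))\|_{\cH^1}\le M$ for all $t\in[0,T']$.
\end{lemma}

\begin{proof}
Implicit constants depend only on $K$. Redefine $z(t)=z(T)$ for $t>T$, so
that \eqref{K} holds for all $t,t'\ge0$. For $y\in\R\setminus\{0\}$, let
\[
Z(t,x,y)=y^2\int_t^{t+y^{-2}}z(\tau,x)\,d\tau .
\]
Then $\partial_tZ=y^2\big(z(t+y^{-2},x)-z(t,x)\big)$, and \eqref{K} gives
\begin{equation}\label{Z}
|Z|\le K,\qquad |\partial_tZ|\le K|y|,\qquad |Z-z|\le K|y|^{-1}.
\end{equation}
With $A=1+12^3K^4$, define the modified potential
\[
W(t,x,y)=\frac{y^6}6+Ay^2+5\int_0^y r^4Z(t,x,r)\,dr .
\]
For each $x$, the functions $r^4Z$ and $r^4\partial_tZ$, extended by $0$ at
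$r=0$, are continuous in $(t,r)$. Hence $W$ is $C^1$ in $(t,y)$. We claim that
\begin{gather}
\tfrac1{12}y^6+y^2\le W\lesssim y^6+y^2,\label{W1}\\
|\partial_tW|\le Ky^6,\label{W2}\\
|\partial_yW-(y+z)^5|\lesssim|y|^3+|y|+|z|.\label{W3}
\end{gather}
These follow from the three bounds in \eqref{Z}, in order. For \eqref{W1},
the last term of $W$ has modulus at most
$K|y|^5\le\frac1{12}y^6+12^3K^4y^2$, as one sees by considering $|y|\ge12K$
and $|y|<12K$. For \eqref{W2}, we have
$|\partial_tW|\le5K\int_0^{|y|}r^5\,dr$. For \eqref{W3}, expand
\[
\partial_yW-(y+z)^5=5y^4(Z-z)+2Ay-10y^3z^2-10y^2z^3-5yz^4-z^5,
\]
and use $y^4|Z-z|\le K|y|^3$, $|z|\le K$ and $y^2\le|y|^3+|y|$.

Now set
\[
H(t)=\int_{\R^3}\Big(\tfrac12|\nabla_{t,x}v|^2+W\big(t,x,v(t,x)\big)\Big)\,dx .
\]
By (L), \eqref{W1} and $H^1\subset L^6$, the function $H$ is bounded on
$[0,T']$, and $H(0)\lesssim R^2+R^6$.

Since $v\in C^1([0,T'];L^2)$, we may take $t\mapsto v(t,x)$ to be absolutely
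continuous for almost every $x$. For such $x$, the function
$t\mapsto W(t,x,v(t,x))$ is absolutely continuous, with derivative
$\partial_tW+\partial_yW\,\partial_tv$. This derivative is
$O\big(v^6+(|v|^5+|v|)|\partial_tv|\big)$. It is therefore integrable on
$[0,T']\times\R^3$, because $v^5\in L^1_tL^2_x$. Fubini's theorem and
\eqref{lin} give
\[
H(t)-H(0)=\int_0^t\!\!\int
\Big(\partial_tW+\big(\partial_yW-(v+z)^5\big)\,\partial_tv\Big)\,dx\,d\tau,
\]
where the partial derivatives of $W$ are evaluated at $y=v$. By \eqref{W2} and
\eqref{W3}, the integrand is $O\big((\partial_tv)^2+v^6+v^2+z^2\big)$.
Using \eqref{W1} and $\|z(\tau)\|_{L^2}\le K$, we obtain
\[
H(t)\le H(0)+C_K\int_0^t\big(1+H(\tau)\big)\,d\tau .
\]
Gronwall's inequality gives $1+H(t)\le(1+H(0))e^{C_KT}$. Finally,
$\|(v,\partial_tv)\|_{\cH^1}^2\lesssim H$ by \eqref{W1}.
\end{proof}

\section{Existence and uniqueness}

We construct $v$ by one contraction around the unperturbed solution, in an
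exponentially weighted norm of the kind introduced by Bielecki \cite{Bie}.

Fix $\delta>0$ by $C_0(4\delta)^4=\frac14$. From
$|f^5-g^5|\le(|f|+|g|)^4|f-g|$ and H\"older's inequality, we have on any
interval $I$
\begin{equation}\label{lip}
C_0\|f^5-g^5\|_{L^1(I;L^2)}\le\tfrac14\|f-g\|_{X(I)}
\qquad\text{if }\ \|f\|_{X(I)},\ \|g\|_{X(I)}\le2\delta .
\end{equation}

\begin{lemma}\label{exist}
For every $M$ there is $\eta(M)>0$ with the following property. If $I=[a,b]$,
$\|z\|_{X(I)}\le\eta(M)$ and $\|(v_0,v_1)\|_{\cH^1}\le M$, then \eqref{v} has
a solution on $I$ with data $(v_0,v_1)$ at time $a$.
\end{lemma}

\begin{proof}
Fix an integer $J>(\Lambda(M)/\delta)^5$ and put $\eta=2^{-J}\delta$. Let $w$
be the solution of \eqref{NLW} given by (N), with data $(v_0,v_1)$ at time
$a$. Cut $I$ into consecutive intervals $I_1,\dots,I_J$ with
$\|w\|_{X(I_j)}\le\delta$. Give $X(I)$ the equivalent norm
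\[
\|f\|_*=\max_{1\le j\le J}2^{-j}\|f\|_{X(I_j)} .
\]
On the closed ball $B=\{\|f\|_*\le\eta\}$, define
\[
\Phi f=z-D_a\big[(w+f)^5-w^5\big].
\]
Every $f\in B$ satisfies $\|w+f\|_{X(I_j)}\le2\delta$ for all $j$. For
$f,g\in B$, the Strichartz estimate on $I_1\cup\dots\cup I_j$ and \eqref{lip}
therefore give
\[
\|\Phi f-\Phi g\|_{X(I_j)}\le\frac14\sum_{i\le j}\|f-g\|_{X(I_i)}
\le\frac14\sum_{i\le j}2^i\|f-g\|_*\le2^{j-1}\|f-g\|_* .
\]
Thus $\|\Phi f-\Phi g\|_*\le\frac12\|f-g\|_*$. Also
$\|\Phi0\|_*=\|z\|_*\le\eta/2$. So $\Phi$ is a contraction of $B$ into itself,
and it has a fixed point $f$. Put $v=w+f-z\in X(I)$. Then
\[
v=w-D_a\big[(v+z)^5-w^5\big]=S(t-a)(v_0,v_1)-D_a\big[(v+z)^5\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}]
By time reversal, it suffices to prove existence and uniqueness on each
interval $[0,T]$.

\emph{Existence.} Let $M\ge\|(v_0,v_1)\|_{\cH^1}$ be the bound from
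Lemma~\ref{energy}. Choose $0=t_0<\dots<t_m=T$ with
$\|z\|_{X([t_k,t_{k+1}])}\le\eta(M)$ for every $k$. Suppose that the solution
has been constructed up to time $t_k$. By Lemma~\ref{energy}, its data at
$t_k$ have norm at most $M$. Lemma~\ref{exist} extends it to $t_{k+1}$. After
$m$ steps we reach $T$.

\emph{Uniqueness.} Let $v$ and $\tilde v$ be solutions with the same data. Cut
$[0,T]$ into finitely many consecutive intervals $I_j$ on which $v+z$ and
$\tilde v+z$ have $X$-norm at most $2\delta$. If $v=\tilde v$ before $I_j$,
then the Strichartz estimate and \eqref{lip} give
$\|v-\tilde v\|_{X(I_j)}\le\frac14\|v-\tilde v\|_{X(I_j)}$. Hence
$v=\tilde v$ on $I_j$, and by induction on $[0,T]$.
\end{proof}

\section{The random wave is H\"older continuous}

In this section, constants may depend on $s$, $\psi$ and the variance bound in
\eqref{g}.

\begin{lemma}\label{random}
In the setting of Theorem~\ref{main}, there is a random variable $N$ with
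$\E N^2\lesssim\|(u_0,u_1)\|_{\cH^s}^2$ such that, almost surely, $z^\omega$
is continuous on $\R^4$ and $[z^\omega]_T\le C_TN$ for every $T$.
\end{lemma}

\begin{proof}
Fix $p<\infty$ with $s-\frac4p>\frac12$, and write
$\|F\|_{s,p}=\|\jb{\nabla_{t,x}}^sF\|_{L^p(\R^4)}$. By the Sobolev embedding
\cite[\S2.7.1]{Tri}, a function with finite norm has a continuous
representative, and
\begin{equation}\label{sob}
\sup_{\zeta\in\R^4}|F(\zeta)|
+\sup_{\zeta\ne\zeta'}\frac{|F(\zeta)-F(\zeta')|}{|\zeta-\zeta'|^{1/2}}
\lesssim\|F\|_{s,p}.
\end{equation}
Choose a strictly positive Schwartz function $\chi(t)$ with $\widehat\chi$
supported in $[-1,1]$. For example, take $\chi=|\varphi|^2*e^{-t^2}$ with
$0\ne\widehat\varphi\in C_c^\infty(-\frac12,\frac12)$. We shall bound
$\|\chi z^\omega\|_{s,p}$.

\emph{Step 1: one frequency cube.} Since
$|\sin(t|\xi|)|/|\xi|\lesssim\jb t\jb\xi^{-1}$, we have
\begin{equation}\label{L2}
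\|S(t)(f_0,f_1)\|_{L^2}\lesssim\jb t\,\|(f_0,f_1)\|_{\cH^0}.
\end{equation}
So $\chi(t)S(t)$ is bounded from $\cH^0$ to $L^2(\R^4)$. Hence
$\chi z^\omega=\sum_{n,j}g_{n,j}F_{n,j}$ in $L^2(\Omega\times\R^4)$, where
\[
F_{n,0}=\chi(t)\cos(t|\nabla|)\psi(D-n)u_0,\qquad
F_{n,1}=\chi(t)\frac{\sin(t|\nabla|)}{|\nabla|}\psi(D-n)u_1 .
\]
The space-time Fourier transform of $F_{n,j}$ is supported in
\[
\big\{(\tau,\xi):\ \xi\in n+[-1,1]^3,\ \ \big||\tau|-|\xi|\big|\le1\big\}.
\]
This set has measure at most $32$, and $\jb{(\tau,\xi)}\lesssim\jb n$ on it.
The Hausdorff--Young and H\"older inequalities, followed by \eqref{L2}, give
\[
\|F_{n,j}\|_{s,p}\lesssim\jb n^s\|F_{n,j}\|_{L^2(\R^4)}
\lesssim\|\psi(D-n)u_j\|_{H^{s-j}} .
\]
The cubes have bounded overlap, so
\begin{equation}\label{sq}
\sum_{n,j}\|F_{n,j}\|_{s,p}^2\lesssim\|(u_0,u_1)\|_{\cH^s}^2 .
\end{equation}

\emph{Step 2: summation.} For finitely many independent mean-zero variables
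$g_k\in L^2(\Omega)$ and functions $f_k\in L^p$,
\begin{equation}\label{type}
\E\Big\|\sum g_kf_k\Big\|_{L^p}^2\lesssim_p\sum\E|g_k|^2\,\|f_k\|_{L^p}^2 .
\end{equation}
This is the classical type $2$ inequality \cite[\S9.2]{LT}; we recall its
proof. Let $(g_k')$ be an independent copy of $(g_k)$, and let $\epsilon_k$ be
further independent random signs. By Jensen's inequality and symmetry, the
left side is at most
\[
\E\Big\|\sum\epsilon_k(g_k-g_k')f_k\Big\|_{L^p}^2
\le4\,\E\Big\|\sum\epsilon_kg_kf_k\Big\|_{L^p}^2 .
\]
For fixed $(g_k)$, the inequalities of H\"older, Khinchin and Minkowski bound
the average over the signs by
\[
\Big(\int\E_\epsilon\Big|\sum\epsilon_kg_kf_k\Big|^p\Big)^{2/p}
\lesssim_p\Big\|\sum|g_kf_k|^2\Big\|_{L^{p/2}}
\le\sum|g_k|^2\|f_k\|_{L^p}^2 .
\]
This proves \eqref{type}.

Apply \eqref{type} to the functions $\jb{\nabla_{t,x}}^sF_{n,j}$, separately
for each $j$ and each of the index sets $\cI$, $-\cI$, $\{0\}$. By \eqref{sq},
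the series for $\chi z^\omega$ converges in mean square for the norm
$\|\cdot\|_{s,p}$, and
\[
N:=\|\chi z^\omega\|_{s,p}+\|(u_0^\omega,u_1^\omega)\|_{\cH^0}
\quad\text{satisfies}\quad
\E N^2\lesssim\|(u_0,u_1)\|_{\cH^s}^2 .
\]

Suppose that $N<\infty$. By \eqref{sob}, $z^\omega$ has a continuous
representative. It agrees with $z^\omega(t)$ at every time, because
$z^\omega\in C(\R;L^2)$. The function $1/\chi$ is bounded and Lipschitz on
$[-T,T]$, so \eqref{sob} gives the last two bounds in \eqref{K} with
$K=C_TN$. The first bound follows from \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Almost surely $N<\infty$ and $(u_0^\omega,u_1^\omega)\in\cH^s$. For such
$\omega$, apply Theorem~\ref{det} with $z=z^\omega$ and $(v_0,v_1)=(0,0)$, and
put $u=z^\omega+v$. Since $z^\omega\in L^5_{\rm loc}(\R;L^{10})$, existence
and uniqueness of $u$ in that space are equivalent to those of $v$. Finally,
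$(z^\omega,\partial_tz^\omega)\in C(\R;\cH^s)$ and $\cH^1\subset\cH^s$.
\end{proof}

The probabilistic energy bound of \cite[Proposition 6.1(iii)]{OP} also
follows. By Chebyshev's inequality,
$N\lesssim\varepsilon^{-1/2}\|(u_0,u_1)\|_{\cH^s}$ outside an event of
probability less than $\varepsilon$. Outside that event, Lemma~\ref{energy}
gives
\[
\sup_{0\le t\le T}\|(v(t),\partial_tv(t))\|_{\cH^1}
\le C\big(T,\varepsilon,\|(u_0,u_1)\|_{\cH^s}\big).
\]

\end{document}
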